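\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\begin{document}
\title{Besicovitch Sets of Cantor Graphs and Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a set containing a rotated copy of the Cantor part of the devil's staircase in every direction has Hausdorff dimension $2$. The same holds for every homogeneous Cantor graph, and it fails without homogeneity. We also find the least dimension of a $\Gamma$-Besicovitch set when $\Gamma$ is a planar self-similar set, a Bedford--McMullen carpet, or a self-similar set spanning $\R^d$ with virtually abelian rotation group. It equals $\min(d,d-1+\dim\Gamma)$, and if $\dim\Gamma>1$ then every $\Gamma$-Besicovitch set has positive Lebesgue measure.
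\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Davies \cite{D}, a planar set containing a unit segment in every direction has Hausdorff dimension $2$, although it may have measure zero. The same problem can be posed for a needle of any shape. Let $d\ge2$ and let $\Gamma\subset\R^d$ be compact. We call $B\subset\R^d$ a \emph{$\Gamma$-Besicovitch set} if it contains a translate of $g\Gamma$ for every $g\in SO(d)$. We write $\beta(\Gamma)$ for the infimum of the dimensions of such sets. Rotating $\Gamma$ about the origin sweeps out a Lipschitz image of $S^{d-1}\times\Gamma$, so
\begin{equation}\label{trivial}
\beta(\Gamma)\le\min(d,\,d-1+\dim\Gamma).
\end{equation}
The question is when a good choice of translations can improve on \eqref{trivial}.

For smooth planar curves the answer is known: $\beta=1$ for circular arcs and $\beta=2$ for all other $C^3$ curves, see \cite{Z,PYZ} and the discussion in \cite{ACH}. Chang and Cs\"ornyei \cite{CC} showed that, up to sets of zero length, the rotations of any rectifiable set can be translated into a null set. This drew attention to rectifiable sets whose tangents are almost everywhere parallel, where curvature is of no help. Answering a question of Cs\"ornyei, Altaf \cite{A} constructed such a set of positive length with $\beta=1$.

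The basic examples with parallel tangents are the Cantor graphs of Altaf, Cs\"ornyei and H\'era \cite{ACH}. Fix integers $2\le b<a$ and put $s=\log b/\log a$. To each word $y_1\dots y_j$ in the digits $0,\dots,b-1$ assign a digit $x(y_1\dots y_j)\in\{0,\dots,a-1\}$, so that words differing only in their last letter receive different digits. The corresponding \emph{Cantor graph} is
\[
\Gamma=\Big\{\sum_{j\ge1}\big(x(y_1\dots y_j)\,a^{-j},\ y_jb^{-j}\big):\ y_j\in\{0,\dots,b-1\}\Big\}.
\]
We call it \emph{homogeneous} if $x(y_1\dots y_j)$ depends only on $j$ and $y_j$. The choice $a=3$, $b=2$, $x=2y_j$ gives the devil's staircase without its horizontal steps. In \cite{ACH} it is shown that $\beta(\Gamma)\ge2-s$ for every Cantor graph, and this is improved to $\min(2-s^2,1/s)$ (see Remark \ref{rem:ACH}). For the devil's staircase this gives $\beta\ge1.58\ldots$, and the true value was left open. Our first theorem determines it.

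\begin{theorem}\label{thm:graph}
Let $2\le b<a$ and $s=\log b/\log a$.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma$ is a homogeneous Cantor graph, then every $\Gamma$-Besicovitch set has dimension $2$.
\item If $a\ge b^2$, there is a Cantor graph $\Gamma$ with a compact $\Gamma$-Besicovitch set of dimension at most $2-s+\log4/\log a$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:ACH}
Part (ii) shows that, for $s\le1/2$, the bound $2-s$ for general Cantor graphs is asymptotically sharp as $a\to\infty$. In the arXiv version of \cite{ACH} the bound $\min(2-s^2,1/s)$ is stated for all Cantor graphs. Its proof uses that the vertical component of a tail of the above series determines the horizontal component, which is true in the homogeneous case. Some such hypothesis is necessary: for $b=17$ and $a=b^2$, the bound in (ii) is smaller than $7/4$.
\end{remark}

Our method also applies to fractal needles. When $\Gamma$ lies on a line, a $\Gamma$-Besicovitch set is a Furstenberg set, and the theorem of Ren and Wang \cite{RW} gives $\beta(\Gamma)\ge(1+3\dim\Gamma)/2$ for $\dim\Gamma>0$. Recently Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}, building on Orponen and Shmerkin \cite{OS}, obtained the optimal bound $1+\dim\Gamma$ for a class of subsets of a line which includes the Ahlfors regular ones. The next theorem treats sets that need not lie on a line. No separation condition is assumed.

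\begin{theorem}\label{thm:ss}
Suppose that $\Gamma\subset\R^d$ has more than one point and is one of the following.
\begin{enumerate}[label=(\roman*)]
\item A self-similar set in the plane.
\item A Bedford--McMullen carpet in the plane.
\item A self-similar set which lies in no hyperplane, defined by similarities whose orthogonal parts generate a virtually abelian group.
\end{enumerate}
Then $\beta(\Gamma)=\min(d,\,d-1+\dim\Gamma)$. If $\dim\Gamma>1$, every $\Gamma$-Besicovitch set has positive outer Lebesgue measure.
\end{theorem}

For example, a set containing a von Koch curve in every direction has positive area. A set containing a four-corner Cantor set in every direction has dimension $2$. A set containing a Menger sponge in every orientation has positive volume.

Both lower bounds come from a theorem on sumsets. Given vectors $u_{k,i}\in\R^d$, where $k\ge0$ and $1\le i\le\ell$, put $u_{k,0}=0$ and
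\[
K=\Big\{\sum_{k\ge0}u_{k,i_k}:\ 0\le i_k\le\ell\Big\}.
\]
We call $K$ a \emph{spanning ladder} if there is $0<\rho<1$ such that
\[
\max_i|\zeta\cdot u_{k,i}|\simeq\rho^k|\zeta|\qquad\text{for all }k\ge0\text{ and }\zeta\in\R^d.
\]
We call $K$ a \emph{vertical ladder} if $d=2$, $\ell=1$, and the vectors $u_{k,1}=(x_k,y_k)$ satisfy the following for some $0<\rho_0<\rho<1$: we have $|y_k|\simeq\rho^k$, and either $|x_k|\simeq\rho_0^k$ for all $k$ or $x_k=0$ for all $k$. Ladders can have arbitrarily small dimension.

\begin{theorem}\label{thm:sum}
Let $F\subset\R^d$ be nonempty and compact. Suppose that $B$ contains a translate of $g(F+K)$ for every $g$ in a subset of $SO(d)$ of positive outer Haar measure.
\begin{enumerate}[label=(\roman*)]
\item If $K$ is a spanning ladder, then $\dim B\ge\min(d,\,d-1+\dim F)$. If moreover $\dim F>1$, then $B$ has positive outer Lebesgue measure.
\item If $K$ is a vertical ladder, then $\dim B\ge1+\dim P_y(F)$.
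\end{enumerate}
\end{theorem}

The proof is Fourier analytic. We show that averaging over rotated copies of a spanning ladder gains almost $(d-1)/q$ derivatives in $L^q$ when $q$ is large. The set $F$ then enters only through a Frostman measure. Deducing Kakeya-type bounds from smoothing estimates for large exponents goes back to \cite{MSS,W}. Our starting point is a version of the Erd\H{o}s--Kahane argument, as used in \cite{K,T,MS}. Splitting off a sparse set of digits is familiar from Bernoulli convolutions \cite{S}, and the passage to a homogeneous subsystem follows \cite{PS}. Theorem \ref{thm:graph} (ii) adapts Altaf's idea of bending a graph along large circles at a sparse sequence of scales.

\begin{remark}
We do not use \cite{OS,CSWZ}. The collinear case of Theorem \ref{thm:ss} (i) follows from their work, and their projection theorem may give another route to our planar dimension bounds once $\Gamma$ is split as $F+K$. For $d\ge3$ the maps $(v,g)\mapsto v+gy$ do not satisfy their non-concentration hypothesis. We do not know whether the assumption on the group in Theorem \ref{thm:ss} (iii) can be removed.
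\end{remark}

\noindent\textbf{Notation} Dimension means Hausdorff dimension. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the fixed data and not on the scale, and $X\simeq Y$ if both $X\lesssim Y$ and $Y\lesssim X$. In the plane, $P_y$ is the projection to the second coordinate, $e_1,e_2$ is the standard basis, and $R_\theta$ is the rotation by $\theta$. We put $e(t)=e^{2\pi it}$ and $\tau_wf(x)=f(x+w)$. The symbol $\E$ denotes the average over a finite set. The \emph{spectrum} of a Schwartz function is the support of its Fourier transform. We use Bernstein's inequality: $\|\nabla f\|_q\lesssim r\|f\|_q$ if $f$ has spectrum in $B(0,r)$.

\section{Averages over a Ladder}\label{sec:av}
Throughout this section we fix integers $d,n,\ell\ge1$ and numbers $0<\rho<1$, $A\ge1$ and $0<\eps<1$. We begin with an estimate for exponential sums.

\begin{lemma}\label{lem:exp}
For every sufficiently large $q$ there is a constant $C$ with the following property. Let $L\ge1$, and let $v_{k,i}\in\R^n$, for $1\le k\le L$ and $1\le i\le\ell$, satisfy
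\begin{equation}\label{vk}
A^{-1}\rho^k|\zeta|\le\max_i|\zeta\cdot v_{k,i}|\le A\rho^k|\zeta|\qquad\text{for all }\zeta\in\R^n.
\end{equation}
Put $v_{k,0}=0$ and $v(\alpha)=\sum_kv_{k,\alpha_k}$ for $\alpha\in\{0,\dots,\ell\}^L$. Then for every ball $U$ of radius $\rho^{-L}$ and all complex numbers $h_\alpha$,
\[
\int_U\big|\E_\alpha\, h_\alpha\, e(\zeta\cdot v(\alpha))\big|^q\,d\zeta\le C\rho^{-\eps L}\,\E_\alpha|h_\alpha|^q.
\]
\end{lemma}

\begin{proof}
Put $m_k(\zeta)=\E_{0\le i\le\ell}\,e(\zeta\cdot v_{k,i})$ and $M_k=m_1\cdots m_k$. Let $V_k$ be the supremum of $\int_U|M_k|^{q/2}$ over all balls $U$ of radius $\rho^{-k}$. We first show that $V_L\lesssim\rho^{-\eps L}$.

Fix an integer $p\ge1$, an index $k>p$, and a ball $U$ of radius $\rho^{-k}$. Let $Z$ be the set of $\zeta\in U$ such that
\[
\dist(\zeta\cdot v_{k,i},\Z)\le\rho^p/(2A)\qquad\text{for every }i.
\]
By \eqref{vk}, the vector of integers nearest to the numbers $\zeta\cdot v_{k,i}$ takes at most $C_0=C_0(A,\ell)$ values on $U$. Again by \eqref{vk}, two points of $Z$ with the same integer vector are within $\rho^{p-k}$ of each other. So $Z$ is covered by $C_0$ balls of radius $\rho^{-(k-p)}$.

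One of the terms in the average $m_k$ equals $1$. Hence $|m_k|\le1-c_p$ on $U\setminus Z$, for some $c_p>0$. Also $U$ is covered by $C_p$ balls of radius $\rho^{-(k-p)}$. Since $|M_k|\le|m_k||M_{k-p}|$, we obtain
\[
V_k\le\big(C_0+C_p(1-c_p)^{q/2}\big)V_{k-p}.
\]
Choose $p$ so that $C_0+1\le\rho^{-\eps p}$, and then $q\ge2$ so that $C_p(1-c_p)^{q/2}\le1$. As $V_k\lesssim1$ for $k\le p$, iteration gives $V_L\lesssim\rho^{-\eps L}$.

Now let $Sh(\zeta)=\E_\alpha h_\alpha e(\zeta\cdot v(\alpha))$ for $\zeta\in U$, where $U$ has radius $\rho^{-L}$. The operator $SS^*$ has kernel $M_L(\zeta-\zeta')$. By Young's inequality,
\[
\|S\|_{L^2\to L^q}^q=\|SS^*\|_{L^{q'}\to L^q}^{q/2}\le\int_{B(0,2\rho^{-L})}|M_L|^{q/2}\lesssim V_L.
\]
Since $(\E|h_\alpha|^2)^{q/2}\le\E|h_\alpha|^q$, the lemma follows.
\end{proof}

Given vectors $u_{k,i}\in\R^d$ with $u_{k,0}=0$, the \emph{natural measure} $\kappa$ is the law of $\sum_ku_{k,i_k}$, where the $i_k$ are independent and uniform in $\{0,\dots,\ell\}$. The next lemma is the main estimate of the paper. We write $\partial_h$ for the derivative in $t$ along $h\in\R^n$.

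\begin{lemma}\label{lem:smooth}
There are $q\ge2$ and $C$, depending only on $d,n,\ell,\rho,A,\eps$, such that the following holds. Let $Q=[0,1]^n$, and let $g:Q\to\R^{d\times d}$ be a $C^2$ map whose first and second derivatives have norm at most $A$. Let $|u_{k,i}|\le A\rho^k$, let $\lambda\ge1$, and let $f$ be a Schwartz function with spectrum in $B(0,A\lambda)$. Assume that
\begin{equation}\label{nondeg}
\max_i\big|\xi\cdot\partial_hg(t)\,u_{k,i}\big|\ge A^{-1}\lambda\rho^k|h|
\end{equation}
for all $\xi$ in the spectrum of $f$ and all $t\in Q$, $h\in\R^n$, $k\ge0$. Then
\[
\int_Q\int_{\R^d}\Big|\int f(x+g(t)y)\,d\kappa(y)\Big|^q\,dx\,dt\le C\lambda^{-n+\eps}\|f\|_q^q.
\]
\end{lemma}

\begin{proof}
We will apply Lemma \ref{lem:exp} with $\eps/4$ in place of $\eps$, and with $A$ replaced by a constant depending only on $A$ and $\rho$. Fix $q\ge4n^2/\eps$ large enough for this. Let $N=\rho^{-L}$, where $L$ is a large integer to be chosen later. Until $L$ is chosen, implicit constants do not depend on it.

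By a smooth partition of unity in frequency, we may assume that $f$ has spectrum in a ball $B(\xi_0,N^{-2}\lambda)$, where $|\xi_0|\le A\lambda$ and $\xi_0$ satisfies \eqref{nondeg}. This reduction is made only once, and it costs a constant depending on $N$.

Choose $m$ with $\rho^{-m}\le\lambda<\rho^{-m-1}$, and put $J=\lfloor m/L\rfloor$. For $0\le j<J$, the $j$th \emph{block} consists of the indices
\begin{equation}\label{block}
k=m-(j+1)L+k',\quad1\le k'\le L,\qquad\text{for which}\quad\lambda\rho^k\simeq N^{j+1}\rho^{k'}.
\end{equation}
Let $\Omega_j$ be the set of strings $\omega=(\omega_k)$ with entries in $\{0,\dots,\ell\}$, indexed by the blocks $0,\dots,j-1$. For $\omega\in\Omega_j$ put $y(\omega)=\sum_ku_{k,\omega_k}$, so that $|y(\omega)|\lesssim N^j/\lambda$.

For the induction we allow the function to depend on $\omega$. Given a family $\mathbf f=(f_\omega)_{\omega\in\Omega_j}$ of Schwartz functions with spectrum in $B(\xi_0,N^{-2}\lambda)$, define
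\[
E_j\mathbf f(t)=\E_\omega\,\tau_{g(t)y(\omega)}f_\omega,\qquad\|\mathbf f\|^q=\E_\omega\|f_\omega\|_q^q.
\]
Let $D_j$ be the least constant such that
\[
\int_Q\|E_j\mathbf f(t)\|_q^q\,dt\le D_j\|\mathbf f\|^q
\]
for all such families. Clearly $D_j\le1$. We claim that
\begin{equation}\label{step}
D_{j+1}\lesssim N^{-n+\eps/2}D_j\qquad\text{for }2\le j<J.
\end{equation}

Write an element of $\Omega_{j+1}$ as $(\omega,\alpha)$, where $\omega\in\Omega_j$ and $\alpha$ is indexed by the $j$th block. Then $y(\omega,\alpha)=y(\omega)+z_\alpha$ with $|z_\alpha|\lesssim N^{j+1}/\lambda$. Let $\|\mathbf f\|=1$ and put $G_\alpha(t)=\E_\omega\,\tau_{g(t)y(\omega)}f_{\omega,\alpha}$. Then
\begin{equation}\label{G}
E_{j+1}\mathbf f(t)=\E_\alpha\,\tau_{g(t)z_\alpha}G_\alpha(t),\qquad\E_\alpha\int_Q\|G_\alpha(t)\|_q^q\,dt\le D_j.
\end{equation}
Each first derivative of $G_\alpha$ in $t$ is a sum of $d^2$ terms. Each term is a derivative of an entry of $g(t)$, multiplied by $E_j$ applied to a family of the form $\big(y(\omega)_\mu\,\partial_\nu f_{\omega,\alpha}\big)_\omega$, where $1\le\mu,\nu\le d$. These families have spectrum in the same ball. Bernstein's inequality and the bound on $|y(\omega)|$ therefore give
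\begin{equation}\label{dG}
\E_\alpha\int_Q\|\nabla_tG_\alpha(t)\|_q^q\,dt\lesssim N^{jq}D_j.
\end{equation}

Partition $Q$ into cubes $R$ of side $r$, where $r^{-1}=\lceil N^{j+n/q}\rceil$. For $t,t'$ in the same cube put
\[
w_\alpha=(g(t)-g(t'))z_\alpha,\qquad\Phi_\alpha=\xi_0\cdot\partial_{t-t'}g(t')\,z_\alpha,\qquad H_\alpha=\tau_{g(t')z_\alpha}G_\alpha(t').
\]
Then $E_{j+1}\mathbf f(t)=X_1+X_2+X_3$, where
\begin{align*}
X_1&=\E_\alpha\,\tau_{g(t)z_\alpha}\big(G_\alpha(t)-G_\alpha(t')\big),\\
X_2&=\E_\alpha\big(\tau_{w_\alpha}H_\alpha-e(\Phi_\alpha)H_\alpha\big),\\
X_3&=\E_\alpha\,e(\Phi_\alpha)H_\alpha.
\end{align*}
For a function $X$ of $(t,t',x)$ write
\[
[X]=\sum_Rr^{-n}\int_R\int_R\|X(t,t')\|_q^q\,dt\,dt'.
\]
We have $\int_Q\|E_{j+1}\mathbf f(t)\|_q^q\,dt\lesssim[X_1]+[X_2]+[X_3]$, and we estimate the three terms in turn.

For $X_1$ we integrate $\nabla_tG_\alpha$ along the segment from $t'$ to $t$. If $t$ and $t'$ are independent and uniform in $R$, then each fixed convex combination of them has density at most $2^nr^{-n}$ on $R$. So \eqref{dG} gives
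\[
[X_1]\lesssim r^qN^{jq}D_j\le N^{-n}D_j.
\]

For $X_2$ we apply Bernstein's inequality to $e(-\xi_0\cdot x)H_\alpha(x)$. Since $|w_\alpha|\lesssim N/\lambda$, this yields
\[
\|\tau_{w_\alpha}H_\alpha-e(\xi_0\cdot w_\alpha)H_\alpha\|_q\lesssim N^{-2}\lambda|w_\alpha|\,\|H_\alpha\|_q\lesssim N^{-1}\|H_\alpha\|_q.
\]
By Taylor's theorem, $|\xi_0\cdot w_\alpha-\Phi_\alpha|\lesssim r^2N^{j+1}\le N^{-1}$, because $j\ge2$. Hence \eqref{G} gives
\[
[X_2]\lesssim N^{-q}D_j\le N^{-n}D_j.
\]

For $X_3$ we fix $t'$ and $x$, so that the numbers $H_\alpha(x)$ are fixed. We substitute $\zeta=N^{j+1}(t-t')$. With $k$ and $k'$ related as in \eqref{block}, define $v_{k',i}\in\R^n$ by
\[
\zeta\cdot v_{k',i}=N^{-j-1}\,\xi_0\cdot\partial_\zeta g(t')\,u_{k,i}.
\]
Then $\Phi_\alpha=\zeta\cdot v(\alpha)$. By \eqref{nondeg} and \eqref{block}, these vectors satisfy \eqref{vk} with a constant depending only on $A$ and $\rho$. The variable $\zeta$ ranges over a cube of side $N^{j+1}r\simeq N^{1-n/q}$, which is covered by $O(1)$ balls of radius $N$. Lemma \ref{lem:exp} gives
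\[
r^{-n}\int_R|X_3(t,t',x)|^q\,dt\lesssim N^{-n+n^2/q+\eps/4}\,\E_\alpha|H_\alpha(x)|^q.
\]
Integrating in $x$ and $t'$ and using \eqref{G}, we get $[X_3]\lesssim N^{-n+\eps/2}D_j$. This proves \eqref{step}.

Now choose $L$ so large that the implicit constant in \eqref{step} is at most $N^{\eps/2}$. Since $N^J\ge\rho\lambda/N$, iteration gives $D_J\le C\lambda^{-n+\eps}$. Apply this to the constant family $f_\omega=f$. For each $t$, averaging over the digits outside the blocks is convolution with a probability measure, and it does not increase the $L^q$ norm. This completes the proof.
\end{proof}

\section{The Maximal Estimate}\label{sec:max}
Let $K$ be a spanning or vertical ladder with natural measure $\kappa$, and let $\nu$ be a compactly supported probability measure. For $g\in SO(d)$ define
\[
Tf(x,g)=\int f(x+gy)\,d\kappa(y),\qquad\mathcal Mf(g)=\sup_{v\in\R^d}\Big|\int Tf(v+gz,g)\,d\nu(z)\Big|.
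\]
Thus $\mathcal M$ is the Kakeya maximal function of the measure $\nu*\kappa$. It is subadditive, and $\mathcal Mf$ is lower semicontinuous for Schwartz $f$. We assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $K$ is spanning, and $\nu(B(z,r))\lesssim r^\sigma$ for all balls.
\item $K$ is vertical, and $\nu(P_y^{-1}(I))\lesssim|I|^\sigma$ for all intervals $I$.
\end{enumerate}

\begin{lemma}\label{lem:max}
For every $\eps>0$ there is $q\ge2$ such that
\[
\int_{SO(d)}(\mathcal Mf)^q\,dg\lesssim\lambda^{1-\sigma+\eps}\|f\|_q^q
\]
whenever $\lambda\ge1$ and $f$ is a Schwartz function with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$.
\end{lemma}

\begin{proof}
We may take $\eps<1$. We will use the following observation in both cases. Suppose that $\widehat\psi=1$ on the spectrum of $h$, that $\|\psi\|_1\lesssim1$, and that $\int|\psi(x+gz)|\,d\nu(z)\le W$ for all $x$. Then $h=h*\psi$, and H\"older's inequality gives
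\begin{equation}\label{bern}
\sup_v\Big|\int h(v+gz)\,d\nu(z)\Big|^q\lesssim W\|h\|_q^q.
\end{equation}

\noindent\textbf{Case (a).} Let $c=c(d)>0$ be small. After splitting $f$ into $O(1)$ pieces, we may assume that there is a unit vector $\omega$ with $\big|\xi/|\xi|-\omega\big|\le c$ on the spectrum of $f$. Identify $\R^{d-1}$ with $\omega^\perp$. The matrix $X(t)=\omega t^T-t\omega^T$ is skew-symmetric, and $X(t)^T\omega=t$. For $g_0\in SO(d)$ put
\[
g(t)=\exp(cX(t))\,g_0,\qquad t\in[0,1]^{d-1}.
\]
On the spectrum of $f$ we have
\[
(\partial_hg(t))^T\xi=c|\xi|\,g_0^T\big(h+O(c|h|)\big).
\]
For $c$ small this vector has length $\simeq\lambda|h|$. Since $K$ is spanning, \eqref{nondeg} holds with $n=d-1$, uniformly in $g_0$. We apply Lemma \ref{lem:smooth} and integrate over $g_0$. By the invariance of Haar measure,
\[
\int_{SO(d)}\|Tf(\cdot,g)\|_q^q\,dg\lesssim\lambda^{-(d-1)+\eps}\|f\|_q^q.
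\]
The function $Tf(\cdot,g)$ has spectrum in $B(0,2\lambda)$, so \eqref{bern} applies to it with $W\lesssim\lambda^{d-\sigma}$. This proves the lemma in case (a).

\medskip
\noindent\textbf{Case (b).} Here \eqref{nondeg} fails when $\xi$ is nearly parallel to the needle direction $R_\theta e_2$. We therefore decompose according to the angle between them.

Fix a smooth function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For a dyadic subinterval $I$ of $[0,2\pi)$, with left endpoint $\theta_I$ and length $\phi$, let $\Pi_I$ be the Fourier multiplier with symbol
\[
\chi\Big(\frac{\xi\cdot R_{\theta_I}e_1}{20\lambda\phi}\Big).
\]
Note that $\Pi_{[0,2\pi)}f=f$. For $I\ne[0,2\pi)$ put $f_I=(\Pi_{\widehat I}-\Pi_I)f$, where $\widehat I$ is the parent of $I$. On the spectrum of $f_I$ we have $20\lambda\phi\le|\xi\cdot R_{\theta_I}e_1|\le82\lambda\phi$. In particular $f_I=0$ unless $\phi\le1/10$, and
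\begin{equation}\label{angle}
18\lambda\phi\le|\xi\cdot R_\theta e_1|\le84\lambda\phi\qquad\text{for all }\theta\in I.
\end{equation}
Let $\phi_0$ be the least dyadic length with $\phi_0\ge\lambda^{-1/2}$. For each $\theta$, telescoping gives
\begin{equation}\label{tele}
f=\Pi_{I_0}f+\sum_{I\ni\theta,\ \phi_0\le|I|<2\pi}f_I,\qquad\text{where }\theta\in I_0\text{ and }|I_0|=\phi_0.
\end{equation}
For intervals of a fixed length, the symbols of the $\Pi_I$ have bounded overlap on $\{\lambda/4\le|\xi|\le4\lambda\}$. Also the $\Pi_I$ are uniformly bounded on $L^\infty$. Insert a smooth cutoff to this annulus and interpolate between $L^2$ and $L^\infty$. We obtain
\begin{equation}\label{orth}
\sum_{|I|=\phi}\big(\|\Pi_If\|_q^q+\|f_I\|_q^q\big)\lesssim\|f\|_q^q.
\end{equation}

We claim that, for a suitable $q$ and every $I$ with $\phi=|I|\ge\phi_0$,
\begin{equation}\label{piece}
\int_I\|Tf_I(\cdot,R_\theta)\|_q^q\,d\theta\lesssim\phi\,(\lambda\phi^2)^{-1+\eps/2}\|f_I\|_q^q.
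\end{equation}
After a rotation we may assume that $\theta_I=0$. Put $\theta=\phi t$, $\widetilde\lambda=\lambda\phi^2$, $S=\diag(\phi^{-1},\phi^{-2})$ and $\widetilde u_k=(x_k/\phi,\,y_k)$. Then $SR_\theta u_{k,1}=g(t)\widetilde u_k$, where
\[
g(t)=\begin{pmatrix}\cos\phi t&-\phi^{-1}\sin\phi t\\ \phi^{-1}\sin\phi t&\phi^{-2}\cos\phi t\end{pmatrix}.
\]
The first and second derivatives of $g$ are bounded uniformly in $\phi$. The spectrum of $f_I\circ S^{-1}$ consists of the points $\widetilde\xi=(\phi\xi_1,\phi^2\xi_2)$ with $\xi$ in the spectrum of $f_I$. These satisfy $|\widetilde\xi|\lesssim\widetilde\lambda$, and
\[
\widetilde\xi\cdot g'(t)\widetilde u_k=\phi^2(\xi\cdot R_\theta e_2)\,\frac{x_k}{\phi}-\phi\,(\xi\cdot R_\theta e_1)\,y_k.
\]
By \eqref{angle}, the coefficient of $y_k$ has size $\simeq\widetilde\lambda$. The coefficient of $x_k/\phi$ has size at most $2\widetilde\lambda$, and at least $\widetilde\lambda/4$ if $\phi\le1/400$. If all $x_k$ vanish, \eqref{nondeg} follows at once.

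Otherwise $|x_k/\phi|/|y_k|\simeq\phi^{-1}(\rho_0/\rho)^k$. Therefore
\begin{equation}\label{good}
|\widetilde\xi\cdot g'(t)\widetilde u_k|\simeq\widetilde\lambda\,|\widetilde u_k|
\end{equation}
for all $k$ outside an exceptional set of bounded size which does not depend on $\widetilde\xi$ or $t$. If $\phi\le1/400$, the exceptions are the $k$ for which the two coordinates of $\widetilde u_k$ are comparable. If $\phi>1/400$, they are the first $O(1)$ values of $k$.

Next, $|\widetilde u_k|\simeq r_k:=\max(\rho^k,\rho_0^k/\phi)$, where $r_0\ge1$ and $\rho_0\le r_{k+1}/r_k\le\rho$. So for a large integer $p$ depending only on $K$, each interval $(\rho_0^{p(j+1)},\rho_0^{pj}]$ with $j\ge0$ contains some $r_{k_j}$ with $k_j$ not exceptional. By \eqref{good}, the vectors $\widetilde u_{k_j}$ satisfy the hypotheses of Lemma \ref{lem:smooth} with $n=1$, ratio $\rho_0^p$ and frequency $\widetilde\lambda$. The constant $A$ does not depend on $I$ or $\lambda$. Averaging over the remaining digits does not increase the $L^q$ norm. Thus Lemma \ref{lem:smooth}, used with $\eps/2$, proves \eqref{piece}.

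If $|I|=\phi_0$, then $\lambda\phi_0^2\simeq1$, and \eqref{piece} holds trivially with $\Pi_If$ in place of $f_I$.

Let $h$ be one of the pieces in \eqref{tele}, associated with an interval $I\ni\theta$ of length $\phi$. The spectrum of $Th(\cdot,R_\theta)$ lies in the rectangle $|\xi\cdot R_\theta e_1|\lesssim\lambda\phi$, $|\xi\cdot R_\theta e_2|\le2\lambda$. So in \eqref{bern} we can take $\psi$ with
\[
|\psi(R_\theta(x,y))|\lesssim\lambda^2\phi\,(1+\lambda\phi|x|)^{-2}(1+\lambda|y|)^{-2}.
\]
By assumption (b), this gives $W\lesssim\lambda^{2-\sigma}\phi$. Combining this with \eqref{piece}, we get
\[
\int_I\mathcal Mh(R_\theta)^q\,d\theta\lesssim\lambda^{2-\sigma}\phi^2(\lambda\phi^2)^{-1+\eps/2}\|h\|_q^q\lesssim\lambda^{1-\sigma+\eps/2}\|h\|_q^q.
\]
We sum over the intervals of each length using \eqref{orth}. There are $O(\log2\lambda)$ lengths in \eqref{tele}, and the resulting factor $(\log2\lambda)^q$ is absorbed by $\lambda^{\eps/2}$.
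\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Take $\sigma=0$, or any positive $\sigma$ less than $\dim F$ in case (i) and less than $\dim P_y(F)$ in case (ii). By Frostman's lemma \cite{Ma}, $F$ carries a probability measure $\nu$ satisfying (a) or (b) respectively. In the second case we lift a Frostman measure from $P_y(F)$ to $F$. Let $G$ be the given set of rotations and let $|G|>0$ be its outer measure.

Suppose first that $\sigma\le1$. We sum Lemma \ref{lem:max} over a Littlewood--Paley decomposition of $f$. For the lowest frequency piece $f^0$ we use $\mathcal Mf^0\le\|f^0\|_\infty\lesssim\|f\|_q$. We obtain
\begin{equation}\label{low}
\|\mathcal Mf\|_q^q\lesssim2^{n(1-\sigma+\eps)}\|f\|_q^q\qquad\text{if $f$ has spectrum in }B(0,2^n).
\end{equation}
Assume that $\dim B<\gamma<d-1+\sigma-\eps$. For any $n_0$, we can cover $B$ by dyadic cubes of sides $2^{-n}$, $n\ge n_0$, using at most $2^{\gamma n}$ cubes of side $2^{-n}$. Fix a Schwartz function $\varphi\ge0$ with spectrum in $B(0,1)$ and with $\varphi\ge1$ on $[0,1]^d$. Put
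\[
f_n(x)=\sum_Q\varphi\big(2^n(x-x_Q)\big),
\]
where $Q=x_Q+[0,2^{-n})^d$ runs over the cubes of side $2^{-n}$ in the cover. Then $\|f_n\|_q^q\lesssim2^{(\gamma-d)n}$ and $\sum_nf_n\ge1$ on $B$. Since $\nu*\kappa$ is supported on $F+K$, it follows that $\sum_n\mathcal Mf_n\ge1$ on $G$. By \eqref{low},
\[
|G|^{1/q}\le\sum_{n\ge n_0}\|\mathcal Mf_n\|_q\lesssim\sum_{n\ge n_0}2^{-n(d-1+\sigma-\eps-\gamma)/q}.
\]
The right side tends to $0$ as $n_0\to\infty$, which is a contradiction. Hence $\dim B\ge d-1+\sigma$. This proves both dimension bounds.

Suppose now that $K$ is spanning and $\sigma>1$, and take $\eps<\sigma-1$. The bounds of Lemma \ref{lem:max} are then summable over dyadic $\lambda$. So $\|\mathcal Mf\|_q\lesssim\|f\|_q$ for all Schwartz $f$. Let $U\supset B$ be open, and let $f_j\ge0$ be smooth compactly supported functions increasing to $1_U$. Then $\mathcal Mf_j$ increases to $1$ on $G$. By monotone convergence $|G|\lesssim|U|$, so $B$ has positive outer measure.
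\end{proof}

\section{Dimension of the $\Gamma$-Besicovitch Sets}
In view of \eqref{trivial} and Theorem \ref{thm:sum}, it remains to find a sumset $F+K\subset\Gamma$ in which $F$ is almost as large as $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:graph} (i)]
By homogeneity, $\Gamma=\sum_{j\ge1}D_j$, where $D_j$ consists of the $b$ points $d_j(y)=(x_j(y)a^{-j},\,yb^{-j})$ and the digit map $x_j$ is injective. Fix $p\ge2$ and put
\[
F=\sum_{p\nmid j}D_j+\sum_{p\mid j}d_j(0),\qquad u_{k,1}=d_{p(k+1)}(1)-d_{p(k+1)}(0).
\]
These vectors generate a vertical ladder $K$ with $\rho=b^{-p}$ and $\rho_0=a^{-p}$, and $F+K\subset\Gamma$. The set $P_y(F)$ consists of the numbers whose every $p$th digit in base $b$ is zero, so it has dimension $1-1/p$. Theorem \ref{thm:sum} (ii) gives $\beta(\Gamma)\ge2-1/p$. Now let $p\to\infty$.
\end{proof}

For self-similar sets we need the following lemma, in which $d=1$ is allowed.

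\begin{lemma}\label{lem:split}
Let $\Gamma\subset\R^d$ be as in Theorem \ref{thm:ss} (iii), and let $\sigma<\dim\Gamma$. Then $\Gamma\supset F+K$, where $F$ is compact, $\dim F>\sigma$, and $K$ is a spanning ladder.
\end{lemma}

\begin{proof}
For a word $w$, let $S_w$ denote the corresponding composition of the defining similarities. Since $\Gamma$ lies in no hyperplane, there are words $w_0,\dots,w_d$ such that any points $z_i\in S_{w_i}\Gamma$ are affinely independent. The group generated by the orthogonal parts has a normal abelian subgroup of some finite index $m$. So the linear parts of the maps $S_{w_i}^m$ commute. The maps
\[
U_i=S_{w_i}^m\circ\prod_{j\ne i}S_{w_j}^m,\qquad0\le i\le d,
\]
therefore have the same linear part, say $U_i(x)=A_0x+c_i$. As $U_i\Gamma\subset S_{w_i}\Gamma$, the points $c_0,\dots,c_d$ are affinely independent.

Take $\sigma<\sigma'<\dim\Gamma$. For small $r$, the set $\Gamma$ contains at least $r^{-\sigma'}$ points that are $r$-separated. Each of them lies in a set $S_w\Gamma$ whose diameter is comparable to $r$ and at most $r/3$. These sets are disjoint, and the words $w$ have length $O(\log(1/r))$. A finitely generated virtually abelian group has polynomial growth. Hence the linear parts of these maps $S_w$ take at most $(\log(1/r))^C$ values. We can thus choose a set $\mathcal W$ of at least $r^{-\sigma'}(\log(1/r))^{-C}$ of these words with a common linear part $A_1$.

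Let $F$ be the attractor of the maps $U_0S_w$, $w\in\mathcal W$. They have the common linear part $A_2=A_0A_1$, whose ratio $\rho$ is comparable to $r$. They also map $\Gamma$ to disjoint subsets of $\Gamma$. Hence $\dim F=\log\#\mathcal W/\log(1/\rho)$, and this exceeds $\sigma$ when $r$ is small.

The vectors $u_{k,i}=A_2^k(c_i-c_0)$ generate a spanning ladder $K$. Since $U_iS_w=U_0S_w+(c_i-c_0)$, the set $F+K$ is the attractor of all the maps $U_iS_w$. So it is contained in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Part (iii) follows from Lemma \ref{lem:split} and Theorem \ref{thm:sum} (i).

Every subgroup of $O(2)$ is virtually abelian, so this also proves (i) unless $\Gamma$ lies on a line. In that case we may assume that the line is the $y$-axis, and we apply Lemma \ref{lem:split} within this line. The resulting ladder is vertical, with $x_k=0$, and Theorem \ref{thm:sum} (ii) applies.

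For (ii), recall that a Bedford--McMullen carpet is a set $\Gamma=\sum_{j\ge1}\Lambda^jD$, where $\Lambda=\diag(1/a,1/b)$, $2\le b<a$, and $D\subset\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. If $D$ lies in one row, then $\Gamma$ is self-similar. If each row contains at most one point of $D$, then $\dim\Gamma=\log\#D/\log b$. In this case the proof of Theorem \ref{thm:graph} (i), using any two points of $D$, gives $\beta(\Gamma)\ge1+(1-1/p)\dim\Gamma$ for every $p$.

In the remaining case, $D$ contains two points $z,z'$ in the same row and a point $z''$ in another row. Fix $p\ge3$ and put $i_k=p(k+1)$. Let $j_k$ be an integer not divisible by $p$ and within distance $1$ of $i_k\log a/\log b$. All these levels are distinct. The vectors
\[
u_{k,1}=\Lambda^{i_k}(z'-z),\qquad u_{k,2}=\Lambda^{j_k}(z''-z)
\]
generate a spanning ladder $K$ with $\rho=a^{-p}$. Indeed, the matrix with columns $\rho^{-k}u_{k,1}$ and $\rho^{-k}u_{k,2}$ is triangular and bounded, and its diagonal entries are bounded away from $0$.

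Let $F\subset\Gamma$ be obtained by fixing the digit $z$ at all the levels $i_k$ and $j_k$. Then $F+K\subset\Gamma\subset F+K'$, where $K'$ is the sum of the sets $\Lambda^j(D-z)$ over these levels. The set $K'$ is covered by $(\#D)^{2n/p+O(1)}$ sets of diameter $O(b^{-n})$, so its upper box dimension is $O(1/p)$. By the product inequality \cite[Theorem 8.10]{Ma}, $\dim F\ge\dim\Gamma-O(1/p)$. Theorem \ref{thm:sum} (i) with $p$ large completes the proof.
\end{proof}

\section{Construction of a Cantor Graph with a Small Besicovitch Set}
We now prove Theorem \ref{thm:graph} (ii). At a sparse sequence of scales, our graph will look like a homogeneous graph plus a very flat parabola. A small rotation of this parabola can be undone by a vertical translation, and the homogeneous part overlaps heavily with suitable translates of itself.

Let $a\ge b^2$, and let $0=n_0<n_1<n_2<\cdots$ increase sufficiently fast. Put
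\[
\delta_i=a^{-n_i},\qquad\gamma_i=b^{-2}(b/a)^{n_i}.
\]
We require in particular that $\gamma_i<\delta_{i-1}$. Since $a\ge b^2$, we have
\begin{equation}\label{gamma}
\gamma_i\le b^{-n_i},\qquad\gamma_i^2\le\gamma_ib^{-n_i}\le\delta_i.
\end{equation}

We first define the digits at the levels $n_{i-1}<j\le n_i$. Write $n=n_i$, $\gamma=\gamma_i$ and $\delta=\delta_i$. For a digit sequence $(y_j)$ put $y=\sum_jy_jb^{-j}$ and $y^{(j)}=\sum_{l\le j}y_lb^{-l}$. Let $m_0=0$, and for $1\le j\le n$ let
\[
m_j=\big\lfloor\tfrac12a^j\gamma\,(y^{(j-1)})^2\big\rfloor,\qquad c_j=m_j-am_{j-1}.
\]
Then $m_1=0$, and $m_j=0$ for all $j\le n_{i-1}$. For $2\le j\le n$ we have
\[
0\le\tfrac12a^j\gamma\big((y^{(j-1)})^2-(y^{(j-2)})^2\big)\le a^j\gamma\,b^{2-j}\le1,
\]
and therefore $0\le c_j\le a$. Moreover,
\[
\sum_{n_{i-1}<j\le n}c_ja^{-j}=m_na^{-n}=\tfrac12\gamma y^2+O(\delta).
\]
For $n_{i-1}<j\le n$, put $t_j=c_j$ if $c_j\le a-b$, and $t_j=c_j-b$ otherwise. Since $a\ge2b$, we have $0\le t_j\le a-b$. Also $t_j$ depends only on $y_1,\dots,y_{j-1}$. Hence the digits
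\[
x(y_1\dots y_j)=t_j+y_j
\]
define a Cantor graph $\Gamma$. For each $i$, every point $(x,y)\in\Gamma$ satisfies
\begin{equation}\label{shape}
x=\sum_{j\le n}y_ja^{-j}+\tfrac12\gamma y^2+\Delta+O(\delta),
\end{equation}
where
\[
\Delta=\sum_{j\le n_{i-1}}t_ja^{-j}+\sum_{n_{i-1}<j\le n}(t_j-c_j)a^{-j}.
\]
The number $\Delta$ takes at most $a^{n_{i-1}}2^n$ values.

Let $\mathcal T_i$ be the set of multiples of $b^{-n_i}$ in $[0,\delta_{i-1})$. For $w=\sum_{j\le n_i}w_jb^{-j}\in\mathcal T_i$, written in base $b$, put
\[
p_i(w)=\Big(\tfrac12\gamma_iw^2-\sum_{j\le n_i}w_ja^{-j},\ -w\Big).
\]
Then $|p_i(w)|\le3\delta_{i-1}$.

\begin{lemma}\label{lem:cover}
The set $\bigcup_{w\in\mathcal T_i}\big(p_i(w)+R_{\gamma_iw}\Gamma\big)$ can be covered by $O(a^{n_{i-1}}(4a)^{n_i})$ balls of radius $\delta_i$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, we have $R_{\gamma w}(x,y)=(x-\gamma wy,\ y+\gamma wx)+O(\delta)$. Using \eqref{shape} and completing the square, we see that the point $p_i(w)+R_{\gamma w}(x,y)$ has coordinates
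\[
\sum_{j\le n}(y_j-w_j)a^{-j}+\tfrac12\gamma(y-w)^2+\Delta+O(\delta)\qquad\text{and}\qquad y-w+O(b^{-n}).
\]
Fix $\Delta$ and the differences $y_j-w_j$ for $j\le n$. There are at most $a^{n_{i-1}}2^n(2b)^n$ choices. For each choice, $y-w$ is determined up to $b^{-n}$, and so $\gamma(y-w)^2$ is determined up to $O(\delta)$. The point therefore lies in a fixed rectangle of size $O(\delta)\times O(b^{-n})$. This rectangle is covered by $O((a/b)^n)$ balls of radius $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph} (ii)]
Let $\theta\in[0,2\pi]$ and $i\ge1$. Let $\Theta_i$ be the largest multiple of $\gamma_i\delta_{i-1}$ not exceeding $\theta$. By \eqref{gamma}, we can choose $w^i\in\mathcal T_i$ with $|\theta-\Theta_i-\gamma_iw^i|\le\delta_i$. Define
\[
v_\theta=\sum_{i\ge1}R_{\Theta_i}\,p_i(w^i),
\]
and let $B$ be the closure of $\bigcup_\theta(v_\theta+R_\theta\Gamma)$. This is a compact $\Gamma$-Besicovitch set.

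Fix $i$. The terms of $v_\theta$ after the $i$th have total size $O(\delta_i)$. So $v_\theta+R_\theta\Gamma$ lies in the $O(\delta_i)$-neighborhood of
\[
\sum_{l<i}R_{\Theta_l}\,p_l(w^l)+R_{\Theta_i}\big(p_i(w^i)+R_{\gamma_iw^i}\Gamma\big).
\]
As $\theta$ varies, the number of values of the first sum is bounded in terms of $n_1,\dots,n_{i-1}$. The angle $\Theta_i$ takes $O(a^{n_{i-1}}(a/b)^{n_i})$ values. By Lemma \ref{lem:cover}, $B$ is covered by at most $C_i(4a^2/b)^{n_i}$ balls of radius $a^{-n_i}$, where $C_i$ depends only on $a$, $b$ and $n_1,\dots,n_{i-1}$. We choose $n_i$ so large that $\log C_i\le n_i/i$. Letting $i\to\infty$, we conclude that
\[
\dim B\le\frac{\log(4a^2/b)}{\log a}=2-s+\frac{\log4}{\log a}.\qedhere
\]
\end{proof}

\end{document}
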